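# Higher spin solutions of Higher Spin Gravity: ADHM instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BPST instanton is known to solve Chiral Higher Spin Gravity without exciting any field of spin above one. We show that every self-dual $U(N)$ gauge field on $\mathbb R^4$, in particular every ADHM instanton, extends to a smooth exact solution of the covariant equations, and we find all such extensions. For instantons all fields can be chosen to be rational functions. A generic instanton of charge $k\ge2$ necessarily excites Weyl tensors of all odd spins. We also derive a sum rule which shows that the scalar and the helicity $-1$ field cannot both vanish at infinity for any instanton.

## 1 Introduction

Higher Spin Gravities (HiSGRA) extend gravity by massless fields of unbounded spin. Chiral HiSGRA [1,2] is a four-dimensional example with propagating fields and local interactions. Its covariant equations are known to all orders [3,4], and it is expected to be a closed subsector of the dual of Chern–Simons matter theories [5]. This makes it a good place to study the solution space of a HiSGRA.

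Few solutions are known. Skvortsov and Yin [6] embedded the BPST instanton into the $u(2)$-gauged theory, where it sources only a scalar and a helicity $-1$ field. Their construction relies on $so(4)$ symmetry. They left general ADHM instantons as an open problem and suggested that these could source higher spins. Later work includes pp-waves [7], Taub–NUT solutions of contractions of the theory [8] and light-cone multicopy solutions [9].

Closest to the present problem, Didenko and Korybut [10] showed that self-dual higher-spin equations stay formally consistent, and become triangular, when the one-forms are restricted to spins $s\le2$. Diaz [11] solved their scalar equation on Taub–NUT–AdS and found the induced spin-two and spin-four curvatures at second order in the squashing. These results do not decide whether the infinite tower of equations has a global solution, or whether a choice of homogeneous solutions can make the tower terminate.

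We address both questions for Yang–Mills fields in flat space. By a *lift* of a gauge field $A$ we mean a smooth solution of $u(N)$-gauged Chiral theory on $\mathbb R^4$ whose one-form consists of $A$ and the flat vacuum. The other fields of a lift are a matrix-valued scalar $\phi$ and Weyl tensors $\Psi_{A(2s)}$ of helicity $-s$. We prove three statements.

**I. Existence and classification.** *Every smooth self-dual $U(N)$ connection on $\mathbb R^4$ has a lift, and all lifts are given by the factorization (6.1)–(6.3). Every ADHM instanton has a lift whose components are, in a complex gauge, rational functions without poles on $\mathbb R^4$.*

**II. Higher spins are unavoidable.** *For a non-spherical instanton, as defined in Section 2, every lift has $\Psi_{A(2s)}\not\equiv0$ for all odd $s$. For any $N\ge2$ and $k\ge2$ this covers all instantons outside a proper real-analytic subset of the moduli space. It also covers all 't Hooft and Jackiw–Nohl–Rebbi instantons with $k\ge2$.*

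**III. Lifts are never localized.** *No lift of an instanton of charge $k\ge1$ has both $\phi\to0$ and $\Psi_{AB}\to0$ at infinity.*

The method builds on known ideas. The light-cone equations of Chiral theory are a generalized self-duality condition [12], closely related to Moyal-deformed self-dual Yang–Mills theory [13]. The latter can be solved by a star-product version [14] of Ward's Riemann–Hilbert problem [15]. There are also Ward-type theorems for contractions of Chiral theory [16] and twistor actions for chiral theories [17,18]. Our new ingredient is a zero-curvature form of the covariant equations in the relevant sector, which makes the Riemann–Hilbert method apply to them directly, with all auxiliary fields included.

Section 2 collects facts about instantons. Section 3 proves III from the low-spin equations, which are derived from Chiral theory in Section 4. Section 5 gives the zero-curvature form, and Section 6 proves I and II. We conclude in Section 7. Two appendices contain technical steps.

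## 2 ADHM instantons

Vector indices are $a=AA'$, with metric $\epsilon_{AB}\epsilon_{A'B'}$ of Euclidean signature. We use $\epsilon_{12}=\epsilon^{12}=1$, $v^A=\epsilon^{AB}v_B$ and $v_B=v^A\epsilon_{AB}$. A connection $\nabla=d-A$ is called self-dual if

$$F_{ab}\equiv[\nabla_a,\nabla_b]=\epsilon_{AB}F_{A'B'}\,.\tag{2.1}$$

**Twistor data.** Twistor space $\mathbb R^4\times\mathbb{CP}^1$ has homogeneous coordinates $\lambda_A$ and $\mu^{A'}=x^{AA'}\lambda_A$. We put $\zeta=\lambda_2/\lambda_1$. The charts $U_+=\{\lambda_1\ne0\}$ and $U_-=\{\lambda_2\neq0\}$ are copies of $\mathbb C^3$, with antiholomorphic vector fields $\lambda^A\partial_{AA'}$ and $\partial_{\bar\zeta}$.

A self-dual connection defines a holomorphic bundle $E$ [15], which is trivial on each chart by the Oka–Grauert theorem. Hence there are invertible matrices $h^0_\pm(x,\zeta)$ on $U_\pm$, holomorphic in $\zeta$, with

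$$\lambda^A\nabla_{AA'}h^0_\pm=0\,,\qquad (h^0_+)^{-1}h^0_-=g_0(\lambda,\mu)\,.\tag{2.2}$$

The transition function $g_0$ is holomorphic for $\lambda_1\lambda_2\ne0$ and all $\mu$.

**Finite action.** An instanton is a smooth self-dual $U(N)$ connection of finite action. We need three standard consequences of the ADHM construction [19,20,21].

(a) Near infinity there is a gauge with $\partial^nA=O(r^{-3-n})$. In particular $F=O(r^{-4})$ and $\nabla F=O(r^{-5})$.

(b) $E$ extends to an algebraic bundle on $\mathbb{CP}^3$. Algebraic bundles on $\mathbb C^3$ are trivial [22], so $g_0^{\pm1}$ can be chosen polynomial in $\mu$ and Laurent polynomial in $\lambda$.

(c) For charge $k$ there is a $k\times k$ matrix $f^{-1}(x)=x^ax_a\,\mathbf 1+x^aM_a+M$ that is positive definite for real $x$. For $x\in\mathbb C^4$ its kernel and cokernel are $H^0$ and $H^1$ of $E(-1)$ on the line $\mu=x\lambda$. This identification also holds in families, as $x$ varies. For the dual bundle $f^{-1}$ is transposed.

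**Non-spherical instantons.** The polynomial $\tau=\det f^{-1}$ has degree $2k$ and is positive on $\mathbb R^4$. For BPST, $\tau=(x-x_0)^2+L^2$, so its zero set is a complex sphere. We call an instanton *non-spherical* if $\tau$ has an irreducible factor of degree greater than two and multiplicity one. Define

$$\mathcal I(x,y)=v^av^b\,\partial_a\partial_b\tau\,,\qquad v^{AA'}=y^Ay^B\,\partial_B{}^{A'}\tau\,.\tag{2.3}$$

Appendix B shows that an instanton is non-spherical exactly when $\mathcal I(x_*,y)\neq0$ for some spinor $y$ and some complex zero $x_*$ of $\tau$. It also shows that the instantons listed in II are non-spherical.

## 3 EFT of ADHM instantons from HiSGRA

Write $\Psi_{ab}=\epsilon_{A'B'}\Psi_{AB}$ and $F^2=F_{ab}F^{ab}$, which is a matrix. We show in Section 4 that every lift obeys

$$\nabla^2\phi=\tfrac\hbar2F^2\,,\qquad 2\nabla^b\Psi_{ab}+J_a=0\,,\tag{3.1}$$

$$J_a=[\phi,\nabla_a\phi]+\hbar\,\{F_{ab},\nabla^b\phi\}+\tfrac{\hbar^2}{16}[F_{bc},\nabla_aF^{bc}]\,.\tag{3.2}$$

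Here $\hbar\ne0$ is the constant in the star product. For $su(2)$ fields and a singlet scalar this is the Effective Field Theory (EFT) of [6]. Higher spins do not enter these equations.

**Scalar field.** Let $A$ be an instanton, put $\phi=\hbar\varphi$, and assume $\varphi\to0$ at infinity. The matrix $F^2$ is Hermitian. The anti-Hermitian part of $\varphi$ is therefore covariantly harmonic, and it vanishes by the maximum principle. Kato's inequality $\Delta|\varphi|\ge-\frac12|F^2|$ gives $\varphi=O(r^{-2})$. Interior elliptic estimates then give $\nabla\varphi=O(r^{-3})$. This removes the boundary terms from (3.3)–(3.5).

**Sum rule.** We use a scaling argument in the spirit of Derrick [23], pairing (3.1) with the dilatation zero mode $Z_a=x^cF_{ca}$. For $X=\phi$ or $X=F_{bc}$, the identity $[F_{ca},X]=[\nabla_c,\nabla_a]X$ and integration by parts give

$$\int\mathrm{Tr}\big(Z^a[X,\nabla_aX]\big)=\int\mathrm{Tr}\big((x\cdot\nabla X)\,\nabla^2X-\nabla_aX\nabla^aX\big)\,.\tag{3.3}$$

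Self-duality implies $\{Z^a,F_{ab}\}=-\frac12x_bF^2$. The second term of $J_a$ thus contributes $-\int\mathrm{Tr}\big((x\cdot\nabla\phi)\nabla^2\phi\big)$, which cancels the first term of (3.3) for $X=\phi$.

The Bianchi identity gives $\nabla^2F_{ab}=-2[F_{ac},F^c{}_b]$. The form $\mathrm{Tr}\,X^{ab}[Y_{ac},W^c{}_b]$ is totally symmetric in the two-forms $X,Y,W$. Hence

$$\int\mathrm{Tr}\big((x\cdot\nabla F_{ab})\nabla^2F^{ab}\big)=\tfrac13\int x\cdot\partial\,\mathrm{Tr}\big(F_{ab}\nabla^2F^{ab}\big)=\tfrac43\int\mathrm{Tr}\big(\nabla_cF_{ab}\nabla^cF^{ab}\big)\,.\tag{3.4}$$

In terms of the non-negative quantities $|\nabla\varphi|^2=\mathrm{Tr}\,\nabla_a\varphi\nabla^a\varphi$ and $|\nabla F|^2=-\mathrm{Tr}\,\nabla_cF_{ab}\nabla^cF^{ab}$, the total is

$$\int\mathrm{Tr}(Z^aJ_a)=-\hbar^2\int\Big(|\nabla\varphi|^2+\tfrac1{48}|\nabla F|^2\Big)\,.\tag{3.5}$$

The two-form $\nabla_aZ_b-\nabla_bZ_a=(2+x\cdot\nabla)F_{ab}$ has duality opposite to that of $\Psi_{ab}$. So $\mathrm{Tr}(Z^a\nabla^b\Psi_{ab})$ is a total derivative, and

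$$\boxed{\ \lim_{r\to\infty}\oint_{|x|=r}dS^b\;\mathrm{Tr}(Z^a\Psi_{ab})=\frac{\hbar^2}2\int\Big(|\nabla\varphi|^2+\tfrac1{48}|\nabla F|^2\Big)\ }\tag{3.6}$$

The right side is nonzero for $k\ge1$. Since $Z=O(r^{-3})$, the left side would vanish if $\Psi_{AB}\to0$. This proves III.

**Comparison with BPST.** Here $F^2=-48L^4(x^2+L^2)^{-4}\,\mathbf 1$ and $\varphi=(x^2+2L^2)(x^2+L^2)^{-2}\,\mathbf 1$. The two terms in the integral (3.6) are $32\pi^2/(5L^2)$ and $8\pi^2/(5L^2)$.

In the radial solution of [6, Section 3], the profile of $\Psi_{AB}$ tends to a constant $c_1$. Regularity at the centre requires $c_1L^4=-\frac8{15}\kappa_1^2+\frac45\kappa_2$. At the value $\kappa_2=-\kappa_1^2/6$ found there, this equals $-(\frac8{15}+\frac2{15})\kappa_1^2$. The two contributions again have the same sign and the ratio $4:1$.

## 4 Chiral Higher Spin Gravity

The fields are a one-form $\omega$ and a zero-form $C$. They are matrix-valued formal power series in $y^A$ and $\bar y^{A'}$, of even total degree, and we allow complex coefficients. They obey the Free Differential Algebra (FDA) [3,4]

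$$d\omega=\mathcal V(\omega,\omega)+\mathcal V(\omega,\omega,C)+\dots\,,\qquad dC=\mathcal U(\omega,C)+\mathcal U(\omega,C,C)+\dots\,.\tag{4.1}$$

We write $\partial_A=\partial/\partial y^A$ and $\bar\partial_{A'}=\partial/\partial\bar y^{A'}$. In flat space the product is pointwise in $y$ and of Moyal type in $\bar y$:

$$f\star g=f\exp\Big[\tfrac\hbar2\,\epsilon^{A'B'}\overleftarrow{\bar\partial}_{A'}\overrightarrow{\bar\partial}_{B'}\Big]g\,.$$

The value of $\hbar$ can be changed by rescaling $y$, $\bar y$ and $C$. A monomial $y^n\bar y^m$ in $C$ has helicity $(m-n)/2$. The dynamical zero-forms are defined by

$$C(y,0)=\sum_{s\ge0}\tfrac1{(2s)!}\Psi_{A(2s)}\,y^A\cdots y^A\,,$$

where the $s=0$ term is $\phi$.

### 4.1 Decoupling of higher orders

For a lift, $\omega=A+e+\varpi$. Here $e\propto dx^{AA'}y_A\bar y_{A'}$ and $\varpi=\frac12\omega^{AB}y_Ay_B$ are singlets that form the flat vacuum, $d\varpi=e\star e$. With this one-form, (4.1) is equivalent to

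$$[\nabla_{AA'},\nabla_{BB'}]=\epsilon_{AB}\,\bar\partial_{A'}\bar\partial_{B'}C(0,\bar y)\,,\tag{4.2a}$$

$$\nabla_{AA'}C=\partial_A\bar\partial_{A'}C-y_A\int_0^1dt\,(1-t)\big[\bar\partial_{A'}C(ty,\bar y),\,C((1-t)y,\bar y)\big]_\star\,.\tag{4.2b}$$

These are the equations of [6, Section 6] with $2\alpha=1$; see also [10]. In [6] they were applied to low-spin $C$. Appendix A checks that all other vertices vanish for arbitrary $C$.

### 4.2 Removing the integral

Let $C_n$ be the part of $C$ of degree $n$ in $y$, let $\mathcal N=y^A\partial_A$, and define

$$R=\sum_n n!\,C_n\,,\qquad S=\sum_n(n+1)!\,C_n=(\mathcal N+1)R\,.\tag{4.3}$$

Multiply the degree-$n$ part of (4.2b) by $(n+1)!$ and use $\int_0^1t^l(1-t)^{m+1}dt=l!\,(m+1)!/(l+m+2)!$. The equation becomes

$$\nabla_{AA'}S=\partial_A\bar\partial_{A'}R+y_A[S,\bar\partial_{A'}R]_\star\,.\tag{4.4}$$

Contracting it with $y^A$ gives

$$y^A\nabla_{AA'}R=\bar\partial_{A'}(R-C_0)\,.\tag{4.5}$$

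By (4.2a), $C_0=\phi+\frac12F_{A'B'}\bar y^{A'}\bar y^{B'}$. Then (4.5) shows that $C_n$ has degree at most $n+2$ in $\bar y$. A lift therefore contains only helicities $\le+1$, and each component equation has finitely many terms.

**Derivation of the EFT.** Substituting (4.5) into the linear term of (4.4) yields

$$\epsilon^{AB}\nabla_{AA'}\partial_BR+[S,\bar\partial_{A'}R]_\star=0\,.\tag{4.6}$$

Put $D_{A'}=y^A\nabla_{AA'}$, so that $\bar\partial_{A'}C_1=D_{A'}C_0$. At $y=0$, the coefficient of $\bar y^{B'}$ in (4.6) is

$$\Big(\tfrac12\epsilon_{A'B'}\nabla^2\phi+[F_{A'B'},\phi]\Big)+\Big([\phi,F_{A'B'}]-\tfrac\hbar4\epsilon_{A'B'}F^2\Big)=0\,.$$

This is the scalar equation in (3.1). At $\bar y=0$ and first order in $y$, the first term of (4.6) is $2y^A\nabla^b\Psi_{AA',b}$. The second is

$$[C_0,D_{A'}C_0]_\star+2[C_1,\bar\partial_{A'}C_0]_\star\Big|_{\bar y=0}=[\phi,D_{A'}\phi]+\tfrac{\hbar^2}8[F_{B'C'},D_{A'}F^{B'C'}]+\hbar\,\epsilon^{B'C'}\{D_{B'}\phi,F_{A'C'}\}\,,$$

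which equals $y^AJ_{AA'}$. This establishes (3.1)–(3.2).

## 5 Chiral FDA as a zero-curvature condition

Introducing a connection along auxiliary spinors is an idea due to Vasiliev [24]. Here the connection will lie along $y$ itself. Consider the operators

$$\mathcal D_A=\partial_A+\mathcal S_A\,,\qquad\mathcal D_{AA'}=\nabla_{AA'}+\mathcal A_{AA'}\,,\qquad\mathcal Q_{A'}=y^A\nabla_{AA'}-\bar\partial_{A'}+\mathcal B_{A'}\,.\tag{5.1}$$

The potentials are series in $y$ with coefficients polynomial in $\bar y$, and they act by left star multiplication. We impose

$$y^A\mathcal S_A=0\,,\qquad\mathcal A_{AA'}|_{y=0}=0\,,\qquad\mathcal B_{A'}|_{y=0}=0\,.\tag{5.2}$$

The first condition is a radial gauge, and it means that $\mathcal S_A=y_AS$ for some $S$. Define $R$ and $C$ from $S$ by (4.3), and set $\mathcal K=\lambda^A\mathcal D_A$ and $\mathcal L_{A'}=\lambda^A\mathcal D_{AA'}$.

**Claim.** *The relations*

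$$[\mathcal K,\mathcal Q_{A'}]=\mathcal L_{A'}\,,\qquad[\mathcal K,\mathcal L_{A'}]=[\mathcal Q_{A'},\mathcal L_{B'}]=[\mathcal Q_{A'},\mathcal Q_{B'}]=[\mathcal L_{A'},\mathcal L_{B'}]=0\tag{5.3}$$

*hold for all $\lambda$ if and only if $\mathcal A_{AA'}=y_A\bar\partial_{A'}R$, $\mathcal B_{A'}=0$, and $(\nabla,C)$ solves (4.2).*

**Proof.** Assume (5.3), and note that $y^A\mathcal D_A=\mathcal N$. Contracting $[\mathcal D_{(A},\mathcal D_{B)B'}]=0$ with $y^Ay^B$ gives $y^B\mathcal N\mathcal A_{BB'}=0$. By (5.2), $\mathcal A_{BB'}=y_BP_{B'}$ for some $P_{B'}$. Contracting $[\mathcal D_A,\mathcal Q_{A'}]=\mathcal D_{AA'}$ with $y^A$ then gives $\mathcal N\mathcal B_{A'}=0$, so $\mathcal B_{A'}=0$.

For potentials of this form, direct calculation gives

$$[\mathcal K,\mathcal Q_{A'}]-\mathcal L_{A'}=(\lambda^Cy_C)\big(\bar\partial_{A'}S-y^A\nabla_{AA'}S-P_{A'}\big)\,,\tag{5.4a}$$

$$[\mathcal K,\mathcal L_{A'}]=(\lambda^Cy_C)\,\lambda^A\big(\partial_AP_{A'}+y_A[S,P_{A'}]_\star-\nabla_{AA'}S\big)\,,\tag{5.4b}$$

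$$[\mathcal Q_{A'},\mathcal D_{BB'}]=y^A[\nabla_{AA'},\nabla_{BB'}]+y_B\big(y^A\nabla_{AA'}-\bar\partial_{A'}\big)P_{B'}\,.\tag{5.4c}$$

The vanishing of (5.4b) implies $y^A\nabla_{AA'}S=\mathcal NP_{A'}$. The vanishing of (5.4a) then reads $(\mathcal N+1)P_{A'}=\bar\partial_{A'}S$, so $P_{A'}=\bar\partial_{A'}R$. Now (5.4b) is exactly (4.4). By (4.5), the last term of (5.4c) equals $-y_B\bar\partial_{A'}\bar\partial_{B'}C_0$, and we obtain (4.2a).

Conversely, (4.2) implies (4.4) and (4.5), so all three expressions (5.4) vanish. Equation (4.2a) gives $[\mathcal Q_{A'},\mathcal Q_{B'}]=0$. Commuting $\mathcal K$ with $[\mathcal Q_{A'},\mathcal L_{B'}]=0$ gives $[\mathcal L_{A'},\mathcal L_{B'}]=0$. ∎

## 6 HiSGRA ADHM instantons

### 6.1 All lifts

**Construction.** Start from the data (2.2) of any self-dual connection. For $j\ge1$ choose matrices $g_j(\lambda,\mu)$ that are holomorphic for $\lambda_1\lambda_2\ne0$ and homogeneous of degree $-2j$. They may all be zero. With $u=y^A\lambda_A$, define

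$$G=\sum_{j\ge0}u^{2j}\,g_j\big(\lambda_A,\ (x^{AA'}+y^A\bar y^{A'})\lambda_A\big)\,,\tag{6.1}$$

expanded in powers of $y$. This series is even, has polynomial coefficients in $\bar y$, and is homogeneous of degree zero in $\lambda$. It is annihilated by

$$\lambda^A\partial_A\,,\qquad\lambda^A\partial_{AA'}\,,\qquad y^A\partial_{AA'}-\bar\partial_{A'}\,.\tag{6.2}$$

These three operators are derivations of the star product, and they obey (5.3) in the roles of $\mathcal K$, $\mathcal L_{A'}$ and $\mathcal Q_{A'}$.

Let $\Pi$ project a Laurent series onto positive powers of $\zeta$. Put $\Gamma=h^0_+\,G\,(h^0_-)^{-1}-1$, which vanishes at $y=0$, and define

$$m=1-\Pi(m\star\Gamma)=1-\Pi\Gamma+\Pi(\Pi\Gamma\star\Gamma)-\dots\,,\qquad h_+=m\,h^0_+\,,\qquad h_-=m\star(1+\Gamma)\,h^0_-\,.\tag{6.3}$$

Only finitely many terms contribute at each order in $y$. Since $m\star(1+\Gamma)=1+(1-\Pi)(m\star\Gamma)$, the factors $h_\pm$ are holomorphic in $\zeta$ on $U_\pm$. They are smooth in $x\in\mathbb R^4$, and $G=h_+^{-1}\star h_-$.

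Conjugating the operators (6.2) by $h_+$ or by $h_-$ gives the same result, because they annihilate $G$. The resulting potentials are therefore holomorphic on all of $\mathbb{CP}^1$, with homogeneities $1$, $1$ and $0$. By Liouville's theorem the conjugated operators have the form $\mathcal K,\mathcal L_{A'},\mathcal Q_{A'}$ of Section 5. They obey (5.3). They also obey the last two conditions of (5.2), since $h_\pm=h_\pm^0$ at $y=0$.

To reach the radial gauge, replace $h_\pm$ by $w\star h_\pm$, where $w$ is the unique series with

$$\mathcal Nw=w\star y^A\mathcal S_A\,,\qquad w|_{y=0}=1\,.$$

By Section 5, the zero-form $C$ defined by (4.3) and

$$u\,S=(\lambda^A\partial_Ah_+)\star h_+^{-1}\tag{6.4}$$

is a lift. No small parameter is involved: each component of $C$ is obtained exactly in finitely many steps.

For given $G$ and $h^0_\pm$, the radial-gauge factorization is unique. Indeed, two factorizations differ by a $\lambda$-independent $w$ with $w|_{y=0}=1$, and the gauge condition forces $\mathcal Nw=0$.

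**Completeness.** Now take any lift, with its operators $\mathcal K,\mathcal L_{A'},\mathcal Q_{A'}$. We construct an even series $h_+=h_+^0+O(y)$ on $U_+$ that is annihilated by all of them. With $\lambda_A=(1,\zeta)$ and $y^A=(y^1,y^2)$,

$$\mathcal K=\zeta\partial_1-\partial_2-(y^1+\zeta y^2)\,S\,.\tag{6.5}$$

First restrict to $y=(t,0)$. This is allowed because $\mathcal L$ and $\mathcal Q$ contain no $y$-derivatives. The operators $\nabla_{1A'}$ commute, so the even solutions of $\mathcal Q_{A'}h=0$ are

$$h=\exp\big(t\,\bar y^{A'}\nabla_{1A'}\big)\,\chi\,,\qquad\chi=\sum_{j\ge0}t^{2j}\chi_j(x,\zeta)\,.$$

The $\mathcal L_{A'}$ preserve this space. They act on $\chi$ as commuting operators $\lambda^A\nabla_{AA'}+O(t^2)$, holomorphic in $\zeta$.

Take $\chi_0=h^0_+$ and suppose that $\mathcal L_{A'}h=0$ holds below order $t^{2j}$. At order $t^{2j}$ we must solve

$$\lambda^A\nabla_{AA'}\chi_j=\rho_{A'}\,,\qquad\partial_{\bar\zeta}\chi_j=0\,,$$

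with a known source that is holomorphic in $\zeta$. The relation $[\mathcal L_{A'},\mathcal L_{B'}]=0$ gives $\epsilon^{A'B'}\lambda^A\nabla_{AA'}\rho_{B'}=0$. After multiplication by $(h^0_+)^{-1}$ this is a Dolbeault equation on $\mathbb C^3$ with a closed right-hand side. It has a global solution because $H^{0,1}(\mathbb C^3)=0$.

Next extend $h$ to all $y$ by $\mathcal Kh=0$, which by (6.5) fixes its Taylor coefficients in the component $y^2$. From (5.3), $\mathcal K\mathcal L_{A'}h=0$ and $\mathcal K\mathcal Q_{A'}h=\mathcal L_{A'}h$. Both $\mathcal L_{A'}h$ and $\mathcal Q_{A'}h$ vanish at $y^2=0$, so they vanish identically. This gives $h_+$, and $h_-$ is constructed in the same way on $U_-$.

The series $G=h_+^{-1}\star h_-$ is annihilated by (6.2). The first operator makes it depend on $y$ only through $u$, so $G|_{\bar y=0}=\sum_ju^{2j}g_j$. The second makes each $g_j$ a holomorphic function on twistor space. The third restores the $\bar y$-dependence shown in (6.1). Hence every lift comes from the construction above.

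**Rational solutions.** For an instanton choose $g_0$ as in Section 2(b), and set $g_j=0$ for $j\geq1$. Use a complex gauge transformation to set $h^0_+(x,\zeta=0)=1$.

Since $h^0_+=h^0_-g_0^{-1}$, the matrix $h^0_+$ is a polynomial in $\zeta$ of bounded degree. Its coefficients solve the finite linear system $\Pi(h^0_+g_0)=0$, which we write as $B(x)v=b(x)$ with $B$ and $b$ polynomial in $x$. The solution is unique at every real $x$, by Liouville's theorem. So $v=(B^\dagger B)^{-1}B^\dagger b$ is rational and has no real poles.

The determinant of $h^0_+$ is a polynomial in $\zeta$ without zeros, so it equals $1$. Thus $(h^0_\pm)^{\pm1}$ are Laurent polynomials in $\zeta$ whose coefficients are rational functions without real poles. All steps in (6.1)–(6.4) preserve this class of functions. This completes the proof of I.

### 6.2 Sources for higher spin fields

The free functions $g_j$ change the sources of all higher spins, so II does not follow from inspecting one solution. We will find a complex singularity of $\Psi_{A(2s)}$ that is independent of these functions.

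Take any lift of a non-spherical instanton. Choose $x_*$ and $y$ with $\tau(x_*)=0$ and $\mathcal I(x_*,y)\ne0$, and rotate the frame so that $y\propto(0,1)$. Note that $x_*$ is a simple zero of $\tau$. By Section 6.1 the lift has the form (6.1)–(6.4). We again use the gauge $h^0_+(x,0)=1$.

**Light-cone components.** Write $h_+=H+\zeta\Phi+O(\zeta^2)$. By (6.5),

$$-\partial_2H=y^1S\star H\,,\qquad\partial_1H-\partial_2\Phi=y^2S\star H+y^1S\star\Phi\,.$$

On the line $y=(0,t)$ these equations give $H=1$, $\partial_t\partial_1H=-S$ and $\partial_t\Phi=\partial_1H-tS$. It follows that $\partial_t^2\Phi=-\partial_t^2(t^2R)$. At $\bar y=0$ everything is even in $t$, and with $\theta=\hbar t^2$ we find

$$\Phi=\sum_{j\ge0}\theta^j\Phi_j\,,\qquad\Psi_{\underbrace{\scriptstyle2\dots2}_{2s}}=-\hbar^{s+1}\Phi_{s+1}\,.\tag{6.6}$$

On this line the star product of functions of $x+y\bar y$ is a Moyal product in spacetime:

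$$a*b=\sum_{m\ge0}\frac{\theta^m}{2^mm!}\{a,b\}_m\,,\qquad\{a,b\}_m=a\big(\epsilon^{A'B'}\overleftarrow\partial_{2A'}\overrightarrow\partial_{2B'}\big)^mb\,.$$

The factorization with $H=1$ is unique. It therefore reduces to $h_+*\gamma=h_-$, where $\gamma=\sum_j(t\zeta)^{2j}g_j(\lambda,x\lambda)$ has coefficients that are entire in $x\in\mathbb C^4$.

**Reduction to one function.** Consider square-integrable row vectors on $|\zeta|=1$ with only positive Fourier modes. Let $T=T_0+O(\theta)$ be the Toeplitz operator that acts on them from the right by $vT=\Pi(v\gamma)$. Then

$$h_+-1=-(\Pi\gamma)*T^{-1}_*\,,\tag{6.7}$$

and $\Phi$ is the coefficient of $\zeta$ in this expression.

The Fredholm family $T_0(x)$ is the Čech differential for $E^*(-1)$ on the line $\mu=x\lambda$, after the sections on $U_-$ have been factored out. By Section 2(c) it has the same kernels and the same cokernel sheaf as the transpose of $f^{-1}(x)$. In particular it is invertible where $\tau\ne0$. Each $\Phi_j$ thus continues holomorphically from $\mathbb R^4$ to the connected set $\{\tau\ne0\}\subset\mathbb C^4$.

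At $x_*$ the kernel and cokernel are one-dimensional. The bundle on that line is therefore $\mathcal O(1)\oplus\mathcal O^{N-2}\oplus\mathcal O(-1)$. Split off the kernel and a complement to the image, and write $T$ in blocks $T_{ij}$. The block $T_{11}$ is a scalar, and $T_{22}$ is invertible near $x_*$. Block inversion in (6.7) gives

$$\Phi=\Phi_{\rm reg}+p*\sigma^{-1}_**q\,,\qquad\sigma=T_{11}-T_{12}*(T_{22})_*^{-1}*T_{21}=\sum_i\theta^i\sigma_i\,.\tag{6.8}$$

The coefficients of $\Phi_{\rm reg}$, of $\sigma$, of the column $p$ and of the row $q$ are holomorphic near $x_*$. The functions $\sigma_0$ and $\tau$ define the same cokernel sheaf, so they differ by a nonvanishing factor. Absorbing this factor, we take $\sigma_0=\tau$.

The leading coefficients $p_0(x_*)$ and $q_0(x_*)$ are nonzero:

- Up to normalization, $q_0(x_*)$ is the coefficient of $\zeta$ in the kernel vector. That vector is a section of $\mathcal O(1)$, so its zero at $\zeta=0$ is simple.
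- If $p_0(x_*)$ vanished, all rows of $\Pi g_0$ would lie in the image of $T_0(x_*)$. Every vector in the fibre over $\zeta=0$ would then extend to a global section, which the summand $\mathcal O(-1)$ forbids.

**The leading pole.** Write $\sigma_*^{-1}=\sum_j\theta^jX_j$. Then $X_0=1/\tau$ and, for $j\geq1$,

$$X_j=-\frac1\tau\sum_{0<i+m\le j}\frac{1}{2^mm!}\{\sigma_i,X_{j-i-m}\}_m\,.\tag{6.9}$$

We claim that $X_j$ has a pole of order at most $1+3j/2$ along $\tau=0$. The bracket $\{\ ,\ \}_m$ raises the order of a pole by at most $m$. By induction, the term $(i,m)$ of (6.9) has order at most

$$\big(1+\tfrac32j\big)+\big(1-\tfrac32i-\tfrac12m\big)\,.$$

The second summand is negative unless $(i,m)=(0,1)$ or $(0,2)$. In the case $(0,1)$ the bracket does not raise the order at all, because $\{\tau,\tau\}_1=0$, so this term also lies strictly below the bound. The claim follows, and only the term $(0,2)$ can saturate it.

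For holomorphic $c$, the leading part of $\{\tau,c\,\tau^{-l}\}_2$ is $l(l+1)\,c\,\mathcal I\,\tau^{-l-2}$, with $\mathcal I$ evaluated at $y=(0,1)$. Iterating with $l=1,4,\dots,3n-2$ gives the leading pole of $X_{2n}$.

In (6.8), a term in which $X_{2n-l}$ with $l\ge1$ contributes to $\Phi_{2n}$ carries at most $l$ derivatives. Its pole has order at most $1+3n-l/2$. We conclude that

$$\boxed{\ \Phi_{2n}=\frac{(3n)!}{n!}\Big(-\frac{\mathcal I}{24}\Big)^n\frac{p_0\,q_0}{\tau^{3n+1}}+O(\tau^{-3n})\ }\tag{6.10}$$

The numerator is nonzero at $x_*$ and does not depend on $g_j$ for $j\ge1$. So $\Phi_{2n}$ does not vanish identically, and by the identity theorem it cannot vanish identically on $\mathbb R^4$. By (6.6), $\Psi_{A(2s)}\not\equiv0$ for every $s=2n-1$. This proves II.

## 7 Discussion and Conclusions

Every self-dual Yang–Mills field on $\mathbb R^4$ is part of a smooth exact solution of Chiral HiSGRA. The low-spin character of the BPST solution [6] is exceptional. In that case $\mathcal I\equiv0$ and the pole (6.10) is absent, whereas a generic multi-instanton needs infinitely many spins. Some hypothesis like non-sphericity is necessary in II, because a direct sum of $k$ BPST solutions is a low-spin solution of the $u(2k)$ theory.

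It was suggested in [6] that the ADHM construction is part of the instanton moduli space of Chiral theory. For lifts the answer depends on the boundary conditions. If no decay of the induced fields is required, every ADHM instanton occurs. If $\phi$ and $\Psi_{AB}$ must vanish at infinity, none of nonzero charge does.

Several questions remain open. Our pole argument does not determine the even spins, and it does not cover instantons that fail to be non-spherical. We have also kept the one-forms of spin $s\ge2$ in their vacuum. Exciting them would add terms to (3.6) and might allow localized solutions. A cosmological constant breaks the scaling used in Section 3, so it would be useful to extend Section 5 to the equations of [10].

## Appendix A. Higher order vertices, technicalities

We use the explicit bilinear and cubic vertices listed in [6, Section 5], together with two all-order properties from [3,4].

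1. The vertices are $A_\infty$-maps in $y$, tensored with the product of an associative algebra $B$. They satisfy the consistency relations for every $B$. In Chiral theory $B$ is the matrix-valued Weyl algebra in $\bar y$.
2. Every ordering of $\mathcal V(\omega,\omega,C^n)$ contains the factor $(p\cdot p')^n$, where $p$ and $p'$ are the $y$-derivatives acting on the two one-forms. Every ordering of $\mathcal U(\omega,C^{n+1})$ contains the factor $(y\cdot p)^n$.

The one-forms $A$, $e$ and $\varpi$ have degrees $0$, $1$ and $2$ in $y$. They can therefore occur only for $n=0$, $n\le1$ and $n\le2$, respectively. The terms without $\varpi$ give $d\varpi=e\star e$ and (4.2). It remains to show that $\varpi$ drops out of all vertices.

**Bilinear and cubic vertices.** The bilinear terms cancel because $\varpi$ is central and even in $y$.

Let $b$ be any one-form. The terms $\mathcal V_1(\varpi,b,C)$ and $\mathcal V_1(b,\varpi,C)$ integrate the same expression over the two halves of the unit square. The term $\mathcal V_2(b,C,\varpi)$ integrates it over the whole square with the opposite sign. In the same way the two $\mathcal V_3$ terms cancel $\mathcal V_2(\varpi,C,b)$.

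In $\mathcal U(\varpi,C,C)$, the first integral of $\mathcal U_2$ cancels $\mathcal U_1$ after the substitution $(t_1,t_2)\to(1-t_2,1-t_1)$. The second integral cancels $\mathcal U_3$.

**Quartic vertices.** The vertex $\mathcal V(\varpi,\varpi,C,C)$ is proportional to $\omega^{AB}\wedge\omega_{AB}=0$.

Let $\mathcal M(C',C'',C''')$ be the quartic $\mathcal U$-vertex summed over the positions of $\varpi$. By property 2 it vanishes at $y=0$ for all arguments. Take $b$ linear in $y$ and consider the consistency relation of order $\varpi\,b\,C^3$. All $\mathcal V$-vertices with one-forms $\varpi$ and $b$ vanish, as do the lower $\mathcal U$-vertices with $\varpi$. The relation therefore says that $\mathcal M$ commutes with the bilinear action of $b$.

Choose $B$ to be a free algebra and collect the terms in which $b$ stands on the far left. They give

$$\partial_A\mathcal M(C',C'',C''')=\mathcal M(\partial_AC',C'',C''')\,.$$

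Hence all $y$-derivatives of $\mathcal M$ vanish at $y=0$, and $\mathcal M=0$.

## Appendix B. Non-spherical instantons

**The criterion.** The vector $v$ in (2.3) is null and tangent to the level sets of $\tau$. On $\{\tau=0\}$, multiplying $\tau$ by a function multiplies $\mathcal I$ by the cube of that function.

The top-degree part of $\tau$ is $(x^2)^k$. Every irreducible factor of degree at most two is therefore a sphere, on which $\mathcal I=0$. Also $\mathcal I=0$ on multiple components, since $v=0$ there. So if $\mathcal I\ne0$ at a zero of $\tau$, the instanton is non-spherical.

Conversely, suppose that $\mathcal I$ vanishes for all $y$ on a component $\Sigma$ of multiplicity one. There are two cases.

*The normal $d\tau$ is non-null on an open subset of $\Sigma$.* There $v$ sweeps the whole null cone of the tangent space as $y$ varies. The second fundamental form vanishes on this cone, so it is proportional to the metric. A totally umbilic hypersurface is part of a sphere or a hyperplane, and so $\deg\Sigma\le2$.

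*The normal is null everywhere on $\Sigma$.* Locally $\partial_{AA'}\tau=o_A\iota_{A'}$ on $\Sigma$. The vector fields $V_y=y^A\iota^{A'}\partial_{AA'}$ are tangent to $\Sigma$, and

$$\mathcal I=(y^Ao_A)^3\,\iota^{B'}V_y\iota_{B'}\,.$$

Thus the direction of $\iota$ is constant along each $V_y$, and $\Sigma$ contains a totally null plane $\{x+y\iota\}$. Such a plane is complementary to $\mathbb R^4$ as a real affine subspace of $\mathbb C^4$, so it contains a real point. This contradicts $\tau>0$ on $\mathbb R^4$.

**'t Hooft and Jackiw–Nohl–Rebbi instantons** [25]. Let $x_1,\dots,x_n$ be distinct points, let $L_i>0$, and put $\ell_i=(x-x_i)^2$. Then

$$\tau\propto\Big(c+\sum_iL_i^2/\ell_i\Big)\prod_i\ell_i\,,$$

with $(c,n)=(1,k)$ or $(0,k+1)$, respectively. Assume $k\ge2$. Let $x_1,x_2$ be a closest pair, and place them at $\pm d$. Then $x_i^2\ge3d^2$ for $i\ge3$.

Take $x_*=\mathrm i\,w$ with $w$ real, $w\perp d$ and $|w|=|d|$. At this point $\ell_1=\ell_2=0$, while $\mathrm{Re}\,\ell_i=x_i^2-d^2>0$ for $i\ge3$. Near $x_*$, up to a nonvanishing factor,

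$$\tau=L_1^2\ell_2+L_2^2\ell_1+\beta\,\ell_1\ell_2\,,\qquad\beta=c+\sum_{i\ge3}L_i^2/\ell_i\,,\qquad\mathrm{Re}\,\beta(x_*)>0\,.$$

Since $v$ is null, only the last term contributes to $\mathcal I(x_*,y)$. Up to a nonzero constant,

$$\mathcal I(x_*,y)=\beta\,L_1^2L_2^2\,\big(y^Ay^B\,w_{AA'}\,d_B{}^{A'}\big)^2\,.$$

A nonzero real simple bivector has nonzero parts of both dualities, so this does not vanish for generic $y$. The expression in brackets is the two-vector structure that was suggested in [6] as a possible source of higher spins. These families include all $SU(2)$ instantons of charge two [26].

**Genericity.** An instanton fails to be non-spherical exactly when $\tau$ divides $\mathcal I^{2k}$. The polynomial $\tau$ is monic in any Cartesian coordinate, so this is a polynomial condition on its coefficients. It defines a real-analytic subset of the moduli space of framed instantons, which is a connected manifold [27,28]. For $N,k\ge2$ the embedded 't Hooft instantons lie outside this subset. It is therefore proper, and its complement is open, dense and of full measure.

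## References

[1] R. R. Metsaev, Mod. Phys. Lett. A 6 (1991) 359; Mod. Phys. Lett. A 6 (1991) 2411.

[2] D. Ponomarev, E. Skvortsov, *Light-front higher-spin theories in flat space*, arXiv:1609.04655.

[3] A. Sharapov, E. Skvortsov, A. Sukhanov, R. Van Dongen, *Minimal model of Chiral Higher Spin Gravity*, arXiv:2205.07794.

[4] A. Sharapov, E. Skvortsov, A. Sukhanov, R. Van Dongen, *More on Chiral Higher Spin Gravity and convex geometry*, arXiv:2209.15441.

[5] A. Sharapov, E. Skvortsov, *Chiral Higher Spin Gravity in (A)dS₄ and secrets of Chern–Simons matter theories*, arXiv:2205.15293.

[6] E. Skvortsov, Y. Yin, *Low spin solutions of Higher Spin Gravity: BPST instanton*, JHEP 07 (2024) 032, arXiv:2403.17148.

[7] T. Tran, *Self-dual pp-wave solutions in chiral higher-spin gravity*, arXiv:2501.06445.

[8] E. Skvortsov, Y. Yin, *Higher-spins on Taub-NUT and higher-spin Taub-NUT*, arXiv:2508.18804.

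[9] N. Misuna, D. Ponomarev, A. Solomin, *Self-dual classical higher-spin multicopy*, arXiv:2604.13646.

[10] V. E. Didenko, A. V. Korybut, *Self-dual gravity from higher-spin theory*, arXiv:2603.21822.

[11] F. Diaz, *Self-dual higher-spin holography on squashed spheres*, arXiv:2612.29374.

[12] D. Ponomarev, *Chiral higher spin theories and self-duality*, arXiv:1710.00270.

[13] R. Monteiro, *From Moyal deformations to chiral higher-spin theories and to celestial algebras*, arXiv:2212.11266.

[14] K. Takasaki, *Anti-self-dual Yang–Mills equations on noncommutative spacetime*, arXiv:hep-th/0005194.

[15] R. S. Ward, *On self-dual gauge fields*, Phys. Lett. A 61 (1977) 81.

[16] Y. Herfray, K. Krasnov, E. Skvortsov, *Higher-spin self-dual Yang–Mills and gravity from the twistor space*, arXiv:2210.06209.

[17] T. Tran, *Toward a twistor action for chiral higher-spin gravity*, arXiv:2209.00925.

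[18] L. Mason, A. Sharma, *Chiral higher-spin theories from twistor space*, arXiv:2505.09419.

[19] M. F. Atiyah, N. J. Hitchin, V. G. Drinfeld, Yu. I. Manin, *Construction of instantons*, Phys. Lett. A 65 (1978) 185.

[20] M. F. Atiyah, *Geometry of Yang–Mills Fields*, Scuola Normale Superiore, Pisa, 1979.

[21] C. Okonek, M. Schneider, H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980, Chapter II.

[22] D. Quillen, Invent. Math. 36 (1976) 167; A. A. Suslin, Dokl. Akad. Nauk SSSR 229 (1976) 1063.

[23] G. H. Derrick, J. Math. Phys. 5 (1964) 1252.

[24] M. A. Vasiliev, Phys. Lett. B 243 (1990) 378.

[25] R. Jackiw, C. Nohl, C. Rebbi, *Conformal properties of pseudoparticle configurations*, Phys. Rev. D 15 (1977) 1642.

[26] R. Hartshorne, *Stable vector bundles and instantons*, Commun. Math. Phys. 59 (1978) 1.

[27] S. K. Donaldson, *Instantons and geometric invariant theory*, Commun. Math. Phys. 93 (1984) 453.

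[28] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001) 257.
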